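\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\xx}{{\sf X}}
\newcommand{\yy}{{\sf Y}}
\newcommand{\zz}{{\sf Z}}
\newcommand{\uu}{{\sf U}}
\newcommand{\vv}{{\sf V}}
\newcommand{\pr}{{\sf R}}
\newcommand{\sot}{{\sf S}^1_2}
\newcommand{\il}{\textup{\textbf{IL}}}
\newcommand{\ilal}{\il(\mathrm{All})}
\newcommand{\op}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short soundness proof for two series of interpretability principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic $\ilal$ consists of the modal laws of provability and interpretability that every reasonable arithmetical theory can verify about itself. Goris and Joosten showed that it contains two infinite series of principles, a slim one and a broad one. Their proof works with definable cuts. A later proof, by Joosten, Mikec and Visser, works with modified axiom sets and a labelled modal logic.

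We derive both series from one lemma on interpretations of finite extensions of $\sot$. The lemma follows in a few lines from standard facts, and each series then takes one short induction. We also include brief proofs of the frame correspondences.
\end{abstract}

\section{Introduction}

A theory $U$ interprets a theory $V$, in symbols $U\rhd V$, if some translation turns all theorems of $V$ into theorems of $U$. A theory $T$ that codes syntax can discuss this relation between its own finite extensions, and the modal laws that it proves about them form its interpretability logic. This logic depends on $T$. The part common to all reasonable theories is called $\ilal$, and no axiomatization of it is known.

Goris and Joosten \cite{GJ15} enlarged the known part of $\ilal$ by a \emph{slim hierarchy} $\pr_n$ and a \emph{broad series} $\pr^n$, which are defined in Sections \ref{sec:slimdef} and \ref{sec:broaddef}. Our subject is their main theorem.

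\begin{theorem}[Goris and Joosten]\label{thm:main}
Let $T$ be an arithmetical theory that extends $\sot$ and has a poly-time set of axioms. For every $n$, all realizations over $T$ of $\pr_n$ and of $\pr^n$ are provable in $\sot$, and hence in $T$.
\end{theorem}

The difficulty is that $U\rhd V$ is a $\Sigma_3$ statement, so it cannot be carried into a provability operator. In \cite{GJ15} this is overcome by extracting $\Sigma_1$ consequences, which are expressed by nested quantifiers over definable cuts and transported by Pudl\'ak's lemma. In \cite{JMV} the interpreted theory is re-axiomatized for each interpretation, and a labelled logic keeps track of the axiomatizations.

We simply replace $T+Y$ by the finite theory $\sot+Y$. On the right of $\rhd$ this yields a weaker statement, which is $\Sigma_1$. On the left it yields a stronger statement, which we can still prove and which serves as the induction hypothesis. The two are then joined by transitivity.

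The proof of Theorem \ref{thm:main} consists of Sections \ref{sec:tool}, \ref{sec:slimsound} and \ref{sec:broadsound}. The frame conditions are independent of it; we treat them by the usual method, as in \cite{GJ15}, to complete the account. Section \ref{sec:core} compares the proofs and credits the ideas that we borrow.

\section{Preliminaries}

\subsection{Arithmetic}

Fix $T$ as in Theorem \ref{thm:main}, with a $\Delta^b_1$ definition of its axioms. Throughout, $\vdash$ means provability in Buss's theory $\sot$. We write $\Box_U$ for formalized provability in $U$, and we put $\Box:=\Box_T$ and $\Diamond:=\neg\Box\neg$. A dot over a variable indicates that its (efficient) numeral is substituted. A \emph{$\Sigma$-formula} is a formula that is equivalent in $\sot$ to an $\exists\Sigma^b_1$ formula.

A translation $k$ replaces the symbols of the language by formulas, relativizes quantifiers to a domain, and commutes with the connectives. As in \cite{GJ15}, interpretability is formalized by
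\[
k:U\rhd V\ :=\ \forall\psi\,(\Box_V\psi\to\Box_U\psi^k),
\qquad
U\rhd V\ :=\ \exists k\,(k:U\rhd V),
\]
where $\psi$ ranges over sentences.

The theory $\sot$ is finitely axiomatizable \cite[Chapter V]{HP}. We take it to be given by a single sentence $\beta$. We include in $\beta$ the axioms of identity, the totality and functionality of the function symbols, and $\exists x\,(x=x)$. The following convention is used everywhere:
\begin{center}
next to $\rhd$, a sentence $A$ stands for $T+A$, while $[A]$ stands for $\sot+A$.
\end{center}

We use four standard facts. In (F1) and (F3) the sentences and translations may be quantified inside $\sot$.

\begin{enumerate}
\item[(F1)] \emph{Composition and identity.} Provably in $\sot$, the relation $\rhd$ is transitive, and $U\rhd V$ holds if all theorems of $V$ are theorems of $U$ \cite{V91}. As $T$ proves $\beta$, this gives
\[
\vdash A\rhd[A],\qquad \vdash \Box_{\sot}(A\to B)\to([A]\rhd[B])\wedge(A\rhd B).
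\]

\item[(F2)] \emph{$\Sigma$-completeness} \cite{Buss}. For every $\Sigma$-formula $\sigma(x)$ we have $\vdash\sigma(x)\to\Box_{\sot}\sigma(\dot x)$, and so also $\vdash\sigma(x)\to\Box\sigma(\dot x)$.

\item[(F3)] \emph{Translation of proofs} (see \cite[Section 3]{J16} or \cite[Section 2]{JMV}). To interpret a finite theory it is enough to prove its translated axioms:
\[
\vdash (k:A\rhd[B])\leftrightarrow\Box(A\to\beta^k\wedge B^k).
\]
In particular, $A\rhd[B]$ is a $\Sigma$-sentence.

\item[(F4)] \emph{Interpretation existence} \cite{V91,V18}. Provably in $\sot$, for every sentence $\varphi$ the theory $\sot+{\sf Con}(T+\varphi)$ interprets $T+\varphi$:
\[
\vdash\forall\varphi\ \big([\Diamond\dot\varphi]\rhd\varphi\big).
\]
\end{enumerate}

Fact (F4) is the ordinary formalized Henkin construction, with $\varphi$ as a parameter of the axiom set. It is the reason why the axiom ${\sf J5}$, $\Diamond A\rhd A$, of the basic logic $\il$ is sound.

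If $\vdash A\to B$, then $\vdash\Box_{\sot}(A\to B)$. Hence $\sot$ then proves $[A]\rhd[B]$, $A\rhd B$ and $\Diamond A\to\Diamond B$. We use this, and transitivity, without further mention.

\subsection{Interpretability logics}

Modal formulas are built from propositional variables with the connectives, $\Box$ and $\rhd$. Unary operators bind most tightly, followed by $\wedge$, then $\rhd$, then $\to$. A chain $A\rhd B\rhd C$ means $(A\rhd B)\wedge(B\rhd C)$.

A \emph{realization} over $T$ replaces the variables by arithmetical sentences and reads $\Box$ and $\rhd$ as above. A formula is in $\ilal$ if every $T$ proves all its realizations over $T$. In the soundness proofs we fix a realization and identify formulas with their images.

\subsection{Relational semantics}

A \emph{Veltman frame} is a non-empty set with a transitive, conversely well-founded relation $R$ and, for each point $x$, a preorder $S_x$ on $\{y\mid xRy\}$, such that $xRyRz$ implies $yS_xz$. Given a valuation, $x\Vdash\Box A$ means that all $R$-successors of $x$ force $A$. Further, $x\Vdash A\rhd B$ means that whenever $xRy\Vdash A$, there is $z$ with $yS_xz\Vdash B$. A formula is \emph{valid} on a frame if it is forced everywhere under every valuation. In arguments about frames, the schematic letters are distinct propositional variables.

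\section{Interpreting finite theories}\label{sec:tool}

\begin{definition}
For sentences $A$ and $G$ we put $\op{A}G:=\neg(A\rhd[\neg G])$.
\end{definition}

By (F3), $\op{A}G$ says that $G^k$ is consistent with $T+A$ for every interpretation $k$ of $\sot$ in $T+A$. The first lemma gives three ways to obtain such a statement. Item 1 starts both series, item 2 is used in the slim step, and item 3 is the broad step.

\begin{lemma}\label{lem:rules}
For all sentences $A,C,D,G$ and every $\Sigma$-sentence $\sigma$:
\begin{enumerate}
\item $\vdash\neg(A\rhd\neg C)\to\op{A}\Box C$;
\item $\vdash\op{A}G\wedge\sigma\to\op{A}(G\wedge\sigma)$;
\item $\vdash\Diamond\op{D}G\wedge(D\rhd A)\to\op{A}G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We reason in $\sot$, each time by contraposition.

1. If $A\rhd[\neg\Box C]$, then $A\rhd[\Diamond\neg C]\rhd\neg C$ by (F4).

2. Assume $\sigma$. By (F2) we have $\Box_{\sot}\sigma$, so $[\neg(G\wedge\sigma)]\rhd[\neg G]$ by (F1). Thus $A\rhd[\neg(G\wedge\sigma)]$ implies $A\rhd[\neg G]$.

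3. If $D\rhd A\rhd[\neg G]$, then $D\rhd[\neg G]$. By (F3) and (F2) we get $\Box(D\rhd[\neg G])$, that is, $\neg\Diamond\op{D}G$.
\end{proof}

The main lemma says what such a statement is good for.

\begin{lemma}\label{lem:main}
For all sentences $A,B,G$ we have
\[
\vdash A\rhd B\to[\op{A}G]\rhd B\wedge G.
\]
\end{lemma}

\begin{proof}
Let $\theta(x)$ be the $\Sigma$-formula ``there is a translation $k$ such that $\Box(A\to\beta^k)$ and $x$ is the sentence $A\wedge G^k$''. Then
\begin{equation}\label{eq:theta}
\vdash\forall x\,\big(\theta(x)\wedge\op{A}G\to\Diamond x\big).
\end{equation}
Indeed, if $k$ witnesses $\theta(x)$ and $T$ refutes $x$, then $\Box(A\to\beta^k\wedge\neg G^k)$, and so $A\rhd[\neg G]$ by (F3).

Now reason in $\sot$. Let $k:A\rhd B$, and let $\varphi$ be the sentence $A\wedge G^k$. Since $T+B$ proves $\beta$, we have $\theta(\varphi)$, and so $\Box_{\sot}\theta(\dot\varphi)$ by (F2). Together with the proof of \eqref{eq:theta} this gives $\Box_{\sot}(\op{A}G\to\Diamond\dot\varphi)$. Therefore
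\[
[\op{A}G]\ \rhd\ [\Diamond\dot\varphi]\ \rhd\ A\wedge G^k\ \rhd\ B\wedge G.
\]
The first step is (F1) and the second is (F4). The third is witnessed by $k$ itself: if $T+B$ proves $G\to\psi$, then $T+A$ proves $G^k\to\psi^k$.
\end{proof}

\section{The slim hierarchy}

\subsection{The principles}\label{sec:slimdef}

Consider the recursion
\begin{align*}
\xx_{n+1}&:=A_{n+1}\rhd B_{n+1}\wedge\xx_n,\\
\yy_{n+1}&:=\neg(A_{n+1}\rhd\neg C_{n+1})\wedge(E_{n+1}\rhd\yy_n),\\
\zz_{n+1}&:=B_{n+1}\wedge\xx_n\wedge\Box C_{n+1}\wedge(E_{n+1}\rhd A_n)\wedge(E_{n+1}\rhd\zz_n),
\end{align*}
with one of the following two starts:
\[
\begin{array}{llll}
\text{even:}&\xx_0:=A_0\rhd B_0,&\yy_0:=\neg(A_0\rhd\neg C_0),&\zz_0:=B_0\wedge\Box C_0;\\
\text{odd:}&\xx_0:=\top,&\yy_0:=\Diamond A_0,&\zz_0:=A_0.
\end{array}
\]
The scheme
\[
\xx_n\to\yy_n\rhd\zz_n
\]
is $\pr_{2n}$ for the even start, and $\pr_{2n-1}$ for the odd start and $n\geq1$.

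These are the principles of \cite{GJ15}, up to renaming letters and deleting conjuncts that are $\top$ or repeated. There the even recursion appears under the name $\widetilde{\pr}_n$, and the full hierarchy is generated by two alternating substitutions that act on the innermost triple. In our notation, one turns the even triple of stage $0$ into the odd triple of stage $1$, and the other turns that into the even triple of stage $1$.

\subsection{Arithmetical soundness}\label{sec:slimsound}

Since $\vdash\yy_n\rhd[\yy_n]$, the next theorem gives the slim half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:slim}
For either start and every $n$ we have $\vdash\xx_n\to[\yy_n]\rhd\zz_n$.
\end{theorem}

\begin{proof}
We use external induction on $n$. For $n=0$, the odd case is (F4), and the even case follows from Lemma \ref{lem:rules}.1 and Lemma \ref{lem:main} with $G:=\Box C_0$.

For the step, omit the index $n+1$ from $A,B,C,E$, and let $\sigma$ be the $\Sigma$-sentence $E\rhd[\yy_n]$. By (F1) we have $\vdash E\rhd\yy_n\to\sigma$. Items 1 and 2 of Lemma \ref{lem:rules} therefore give $\vdash\yy_{n+1}\to\op{A}(\Box C\wedge\sigma)$. By Lemma \ref{lem:main},
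\[
\vdash A\rhd B\wedge\xx_n\ \to\ [\yy_{n+1}]\rhd B\wedge\xx_n\wedge\Box C\wedge\sigma.
\]
The antecedent is $\xx_{n+1}$, so it remains to show that
\[
\vdash\xx_n\wedge\sigma\to(E\rhd A_n)\wedge(E\rhd\zz_n).
\]
We have $\vdash\yy_n\to\Diamond A_n$, because $\Box\neg A_n$ implies $A_n\rhd\neg C_n$. So $\sigma$ and (F4) give $E\rhd[\yy_n]\rhd[\Diamond A_n]\rhd A_n$. Finally, $\sigma$, $\xx_n$ and the induction hypothesis give $E\rhd[\yy_n]\rhd\zz_n$.
\end{proof}

\subsection{Frame conditions}

Here we use the even start. Following \cite{GJ15}, put
\begin{align*}
\mathcal G_0(x,y,z)&:=\forall u\,(zRu\Rightarrow yS_xu),\\
\mathcal G_{n+1}(x,y,z)&:=\forall u\,\big(zRu\Rightarrow yS_xu\wedge\forall v\,(uS_xv\Rightarrow\mathcal G_n(z,u,v))\big).
\end{align*}
Thus $\mathcal G_{2n}(x,y,z)$ is clause (i) below if $n=0$, and the conjunction of all three clauses if $n>0$:
\begin{enumerate}
\item[(i)] $zRu$ implies $yS_xu$;
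\item[(ii)] $zRuS_xvRa$ implies $uS_za$;
\item[(iii)] $zRuS_xvRaS_zb$ implies $\mathcal G_{2n-2}(v,a,b)$.
\end{enumerate}
Write $\xx_n$ as $A_n\rhd B'_n$. Call $y$ an \emph{$n$-witness} for $x$ if $xRy\Vdash A_n$ and all $S_x$-successors of $y$ force $C_n$. Such a point exists exactly when $x\Vdash\neg(A_n\rhd\neg C_n)$.

\begin{lemma}\label{lem:frames}
Let $x,y,z$ be points of a Veltman frame with $xRy$.
\begin{enumerate}
\item Suppose $\mathcal G_{2n}(x,y,z)$. If $x\Vdash\yy_n$, $y$ is an $n$-witness for $x$, and $z\Vdash B'_n$, then $z\Vdash\zz_n$.
\item Suppose that $\mathcal G_{2n}(x,y,z)$ fails. Then under some valuation $A_n$ holds exactly at $y$, $x\Vdash\yy_n$, $z\Vdash B'_n$, and $\zz_n$ holds nowhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts go by induction on $n$.

1. Clause (i) gives $z\Vdash\Box C_n$, which settles $n=0$. Let $n>0$ and $zRu\Vdash E_n$. By (i) we have $xRu$, so there is $v$ with $uS_xv\Vdash\yy_{n-1}$. Take an $(n-1)$-witness $a$ for $v$. By (ii), $uS_za\Vdash A_{n-1}$. As $z\Vdash\xx_{n-1}$, there is $b$ with $aS_zb\Vdash B'_{n-1}$. By (iii) and the induction hypothesis, $uS_zb\Vdash\zz_{n-1}$.

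2. Let $A_n$, $B_n$ and $C_n$ hold exactly on $\{y\}$, $\{z\}$ and $\{t\mid yS_xt\}$, respectively. Then $y$ is an $n$-witness for $x$, and $\zz_n$ can hold only at $z$. If (i) fails, make all other variables false everywhere. Then $x\Vdash\yy_n$, $z\Vdash B'_n$ and $z\nVdash\Box C_n$. Otherwise $n>0$ and we have a counterexample to (ii) or (iii). Let $E_n$ hold exactly at its point $u$.

For (ii), let $A_{n-1}$ and $B_{n-1}$ hold exactly at $a$, let $C_{n-1}$ hold everywhere, and make the remaining variables false. Then $z\nVdash E_n\rhd A_{n-1}$. For (iii), evaluate the variables of index below $n$ by the induction hypothesis for $v,a,b$. Then $z\nVdash E_n\rhd\zz_{n-1}$. In both cases $v\Vdash\yy_{n-1}$ and $z\Vdash\xx_{n-1}$, so $x\Vdash\yy_n$ and $z\Vdash B'_n$.
\end{proof}

\begin{theorem}[\cite{GJ15}]
The principle $\pr_{2n}$ is valid on a Veltman frame if and only if $wRxRyS_wz$ always implies $\mathcal G_{2n}(x,y,z)$.
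\end{theorem}

\begin{proof}
Assume the condition, and let $w\Vdash\xx_n$ and $wRx\Vdash\yy_n$. Take an $n$-witness $y$ for $x$, and then $z$ with $yS_wz\Vdash B'_n$. By Lemma \ref{lem:frames}.1, $xS_wz\Vdash\zz_n$. If instead the condition fails at $w,x,y,z$, then the valuation of Lemma \ref{lem:frames}.2 makes $\xx_n$ true and $\yy_n\rhd\zz_n$ false at $w$.
\end{proof}

\section{The broad series}

\subsection{The principles}\label{sec:broaddef}

Put
\[
\vv_0:=\neg(D_1\rhd\neg C),\qquad
\vv_{n+1}:=\Diamond\vv_n\wedge(D_{n+1}\rhd D_{n+2}).
\]
The broad principles are
\[
\pr^n:=\quad D_{n+1}\rhd B\to\vv_n\rhd B\wedge\Box C.
\]
In \cite{GJ15} the letter $D_{n+1}$ of $\pr^n$ is called $A$, and $\Diamond\vv_i$ is called $\uu_{i+1}$.

\subsection{Arithmetical soundness}\label{sec:broadsound}

Since $\vdash\vv_n\rhd[\vv_n]$, the next theorem completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:broad}
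For every $n$ we have $\vdash D_{n+1}\rhd B\to[\vv_n]\rhd B\wedge\Box C$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:main} it suffices to show that
\begin{equation}\label{eq:broad}
\vdash\vv_n\to\op{D_{n+1}}\Box C.
\end{equation}
For $n=0$ this is Lemma \ref{lem:rules}.1. If it holds for $n$, then $\vv_{n+1}$ provably implies $\Diamond\op{D_{n+1}}\Box C\wedge(D_{n+1}\rhd D_{n+2})$, and Lemma \ref{lem:rules}.3 gives $\op{D_{n+2}}\Box C$.
\end{proof}

\subsection{Frame conditions}

\begin{theorem}[\cite{GJ15}]
The principle $\pr^n$ is valid on a Veltman frame if and only if
\[
x_{n+1}Rx_nR\cdots Rx_0Ry_0S_{x_1}y_1\cdots S_{x_{n+1}}y_{n+1}Ru
\quad\text{always implies}\quad y_0S_{x_0}u.
\]
\end{theorem}

\begin{proof}
Write $D_{n+2}$ for $B$. Assume the condition, and let $x_{n+1}\Vdash D_{n+1}\rhd B$ and $x_{n+1}Rx_n\Vdash\vv_n$. Unfolding $\vv_n$ gives $x_nR\cdots Rx_0Ry_0$, where $x_i\Vdash\vv_i$, $y_0\Vdash D_1$, and all $S_{x_0}$-successors of $y_0$ force $C$. For $i=1,\dots,n+1$ in turn, we have $x_iRy_{i-1}$ and $x_i\Vdash D_i\rhd D_{i+1}$, so we find $y_i$ with $y_{i-1}S_{x_i}y_i\Vdash D_{i+1}$. By the condition, $y_{n+1}\Vdash B\wedge\Box C$. Since $x_nRy_n$, we also have $x_nS_{x_{n+1}}y_{n+1}$.

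Conversely, take a chain as displayed. Let each $D_{i+1}$ hold exactly at $y_i$, and let $C$ hold exactly at the $S_{x_0}$-successors of $y_0$. Then $x_i\Vdash\vv_i$ for $i\leq n$, and $x_{n+1}\Vdash D_{n+1}\rhd B$. If $\pr^n$ is valid, then $B\wedge\Box C$ holds at some point, which must be $y_{n+1}$. Hence $y_0S_{x_0}u$.
\end{proof}

\section{On soundness proofs for $\ilal$}\label{sec:core}

Principles have been placed in $\ilal$ by two methods \cite{JV00,JV04}. The first rests on Pudl\'ak's lemma \cite{Pud}, by which the numbers of a theory and those of an interpretation agree on a definable cut. It was applied to $\pr_0$ in \cite{GJ11} and to both series in \cite{GJ15}. The latter proof also needs a refinement of Pudl\'ak's lemma \cite{J16}, versions of (F2) and (F4) relativized to cuts, and a recursively defined family of formulas $\mathcal H_n$ that quantify over cuts.

The second method adapts a trick of Feferman \cite{Fef} to make a theory behave as if it were finitely axiomatized. Joosten, Mikec and Visser \cite{JMV} prove both series in this way. They attach a new poly-time axiom set to each interpretation, and verify without collection that it has the same theorems as the old one. They then prove a logic ${\sf FIL}$ with labelled modalities sound, and derive the series in it.

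The proof above needs none of these constructions. Cuts remain only inside the standard proof of (F4), a result on which the soundness of $\il$ already depends. We do borrow two ideas. That interpretability of a finite theory is $\Sigma_1$ is the reason for Visser's principle ${\sf P}$ \cite{V90} and the starting point of \cite{JMV}. Passing to a finite subtheory in order to exploit this goes back to the soundness of the principle ${\sf P_0}$, $A\rhd\Diamond B\to\Box(A\rhd B)$; see \cite{J98,JV00}. Also, the last chain in Lemma \ref{lem:main} has the shape of the argument for $\pr_0$ in \cite{GJ11,GJ15}, with the translation $k$ in the place of a cut. What we add is Lemma \ref{lem:main} for arbitrary $G$, and the stronger induction hypothesis of Theorem \ref{thm:slim}. These allow the plain sentence $E\rhd[\yy_n]$ to do the work of $\mathcal H_{n+1}$.

The brackets in the definition of $\op{A}G$ cannot be dropped. Without them, Lemma \ref{lem:main} with $B:=\Diamond C$ and $G:=\neg\Diamond C$ would yield $A\rhd\Diamond C\to\Box(A\rhd\Diamond C)$, which is not in $\ilal$ \cite{V97}; compare \cite[Section 5]{GJ15}.

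Finally, Goris and Joosten suggest that the two series can be combined, and offer
\[
A\rhd B\to(D\rhd A)\wedge\Diamond\neg(D\rhd\neg C)\wedge(E\rhd\Diamond F)\rhd B\wedge\Box C\wedge(E\rhd F)
\]
as a candidate. This is the case $m=1$, $n=0$, with the odd start, of the following.

\begin{corollary}
For all $m,n$ and either start, $\ilal$ contains
\[
D_{m+1}\rhd B\wedge\xx_n\to
\vv_m\wedge(E\rhd\yy_n)\rhd B\wedge\xx_n\wedge\Box C\wedge(E\rhd A_n)\wedge(E\rhd\zz_n).
\]
\end{corollary}

\begin{proof}
The induction step of Theorem \ref{thm:slim} uses the conjunct $\neg(A\rhd\neg C)$ of $\yy_{n+1}$ only to obtain $\op{A}\Box C$. For $A:=D_{m+1}$, this follows from $\vv_m$ by \eqref{eq:broad}.
\end{proof}

\end{document}
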